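# Knop's conjecture on the number of orbits of a spherical subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a spherical subgroup of a connected complex reductive group $G$. We prove Knop's conjecture that the number of $H$-orbits on the flag variety is at most the number of faces of the permutohedron of $G$. This was known for solvable $H$. We show that the inequality is strict when $H^\circ$ is not solvable, and we give a second bound in terms of the degrees of the Weyl group of $H$. The proof uses no classification of spherical subgroups.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb C$, with Borel subgroup $B=TU$, Weyl group $W$, Dynkin diagram $\Delta$ and flag variety $\mathcal B=\mathcal B(G)$. A closed subgroup $H$ is *spherical* if it has an open orbit on $\mathcal B$. By Brion [Br] and Vinberg [Vi], the number
$$b(G,H)=|H\backslash\mathcal B|=|B\backslash G/H|$$
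is then finite. Put
$$f(\Delta)=\sum_{I\subseteq\Delta}\frac1{|W_I|},$$
where $W_I$ is the parabolic subgroup generated by $I$. Thus $|W|f(\Delta)$ is the number of nonempty faces of the $W$-permutohedron. For $GL_n$ it is the number of ordered set partitions of $\{1,\dots,n\}$.

**Previous results.** Let $U'=[U,U]$. Timashev's description [Ti] of the orbits of $TU'$ gives $b(G,TU')=|W|f(\Delta)$. Knop conjectured that no spherical subgroup has more orbits; see the introduction of [GP]. To our knowledge, the best result on this conjecture is the following.

**Theorem (Gandini–Pezzini [GP, Theorem 4]).** *If $H\subseteq G$ is solvable and spherical, then $b(G,H)\le |W|f(\Delta)$.*

**New results.** We prove the conjecture in full.

**Theorem A.** *For every spherical subgroup $H\subseteq G$,*
$$b(G,H)\le\sum_{I\subseteq\Delta}|W/W_I|=b(G,TU').$$
*The inequality is strict if $H^\circ$ is not solvable.*

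**Theorem B.** *Let $H$ be spherical. Let $d_1,\dots,d_n$ be the degrees of the Weyl group of $H^\circ$ acting on the Lie algebra of a maximal torus of $H^\circ$, including the degrees equal to $1$. Then*
$$b(G,H)\le |W|\prod_{i=1}^n\Big(\frac12+\frac1{d_i}\Big).$$
*In particular, if $H^\circ$ has no nontrivial character, then $b(G,H)\le|W|$.*

The last bound is attained by $H=U$.

Both theorems rest on an inequality for hyperplane arrangements. Let $V$ be an $n$-dimensional $\mathbb Q$-vector space and $\Gamma\subset GL(V)$ a finite reflection group. Its reflecting hyperplanes are called *mirrors*. Let $m$ be a $\Gamma$-invariant, finitely supported, integer-valued function on the linear hyperplanes $\Pi\subset V$. For a subspace $S$ put $m(S)=\sum_{\Pi\supseteq S}m(\Pi)$. Call $(V,\Gamma,m)$ *admissible* if:

* **(A1)** $m(\Pi)\ge-1$ for mirrors, and $m(\Pi)\ge0$ for all other hyperplanes;
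* **(A2)** $m(S)\le\operatorname{codim}S$ for every subspace $S$.

Call $S$ *tight* if $m(S)=\operatorname{codim}S$. Let $\Gamma(S)$ be the image in $GL(S)$ of the stabilizer of $S$ in $\Gamma$. A sum over $[S]$ always runs over the $\Gamma$-orbits of tight subspaces.

**Theorem C.** *If $(V,\Gamma,m)$ is admissible and $\Gamma$ has degrees $d_1,\dots,d_n$, then for every $y>0$,*
$$\sum_{[S]}\frac{y^{\dim S}}{|\Gamma(S)|}\le\prod_{i=1}^n\Big(1+\frac y{d_i}\Big).$$

**Method and credit.** Our orbit count is related to an idea of Kapon and Shtotland [KS]. By a Fourier transform they replace the conormal variety of the orbits with $\mathfrak h\times_{\mathfrak g}\tilde{\mathfrak g}$, where $\tilde{\mathfrak g}=\{(x,\mathfrak b):x\in\mathfrak b\}$ is the Grothendieck–Springer space. The components are still indexed by the orbits, but they now see semisimple elements.

We use a similar but elementary duality, passage to fibrewise annihilators. The semisimple elements of $\mathfrak h\cap\mathfrak b$ attach a subtorus to each orbit. On the annihilator side, the orbits with a given subtorus are counted by the components of a Weyl group cover of a vector space. Comparing dimensions shows that the subtori which occur are the tight subspaces of an admissible arrangement.

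The subtorus is Ressayre's *type* of the orbit [Re], and the cover is the one defining Knop's little Weyl group [Kn]. The counting formula in Proposition 3.2 is implicit in those two papers; we prove it directly. Theorem C is a weighted analogue, for arrangements, of the binomial bounds of Helmke [He], Schwede–Tucker [ST] and Huneke–Watanabe [HW] for log canonical centres and $F$-pure rings. Apart from standard facts, the only result we import is the theorem of Gandini–Pezzini.

## 2. Admissible arrangements

Let $(V,\Gamma,m)$ be admissible. Choose a linear form $\beta_\Pi$ defining each hyperplane $\Pi$. For tight $S$ define the rational functions
$$R^S=\prod_{\Pi\not\supseteq S}\beta_\Pi^{m(\Pi)},\qquad R_S=R^S|_S .$$
The group $\Gamma(S)$ preserves the divisor of $R_S$, so it acts on $R_S$ by a character with values $\pm1$. We record three elementary facts.

**(2a)** A tight $S$ is the intersection $S_1$ of the hyperplanes $\Pi\supseteq S$ with $m(\Pi)>0$. Indeed, $\operatorname{codim}S_1\ge m(S_1)\ge m(S)=\operatorname{codim}S$. In particular, there are finitely many tight subspaces.

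**(2b)** Let $S$ be tight, and let $m_S$ record the orders of $R_S$ along the hyperplanes of $S$. For every subspace $S'\subseteq S$ we have $m_S(S')=m(S')-m(S)$. Hence $m_S$ satisfies (A2) on $S$, and its tight subspaces are the tight subspaces of $V$ contained in $S$.

**(2c)** If $S'\subsetneq S$ are tight, then $m_S(S')>0$, so some tight hyperplane of $S$ contains $S'$. Hence $S'$ and $S$ are joined by a chain of tight subspaces with steps of codimension one.

Let $M_S$ be the set of $\Gamma(S)$-invariant elements of $R_S\cdot\mathbb Q[S]$.

**Lemma 2.1.** *Every $\phi\in M_S$ is the restriction of a polynomial $\Phi\in\mathbb Q[V]^\Gamma$ such that:*

1. *$\Phi$ vanishes on every tight subspace that contains no $\Gamma$-translate of $S$;*
2. *$\Phi$ is divisible by every $\Gamma$-invariant form $\beta_\Pi$ with $m(\Pi)>0$ and $\Pi\not\supseteq S$;*
3. *if $\phi$ is homogeneous, then $\Phi$ is homogeneous of the same degree.*

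*Moreover, $M_S$ is a nonzero homogeneous ideal of $\mathbb Q[S]^{\Gamma(S)}$.*

*Proof.* Write $\phi=(R^S\psi)|_S$ with $\psi\in\mathbb Q[V]$, taking $\psi$ homogeneous if $\phi$ is. Put
$$\Phi=\frac1{|\mathrm{Stab}_\Gamma(S)|}\sum_{w\in\Gamma}w(R^S\psi).$$
By (A1), the only possible poles of $\Phi$ are simple poles along mirrors. For a mirror $\Pi$, the function $\beta_\Pi\Phi$ is anti-invariant under the corresponding reflection, so it vanishes on $\Pi$. Hence $\Phi$ is a polynomial. The same argument applies after an invariant factor $\beta_\Pi$ is taken out of the sum, which gives (2). Part (3) is clear.

Let $S_1$ be tight. The order of vanishing of $R^S$ along $S_1$ is
$$m(S_1)-m(S+S_1)\ge\operatorname{codim}S_1-\operatorname{codim}(S+S_1).$$
This is positive unless $S\subseteq S_1$. Order of vanishing along $S_1$ is a valuation, so (1) follows. For $S_1=S$, the terms with $wS\ne S$ have positive order along $S$. Each remaining term is regular at the generic point of $S$ and restricts to $\phi$. So $\Phi|_S=\phi$.

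Thus $M_S$ consists of polynomials and is a homogeneous ideal. It contains the square of the numerator of $R_S$. ∎

## 3. Counting orbits

In this section $H$ is connected and spherical. Fix a maximal torus $T_H$ of $H$; after conjugating, $T_H\subseteq T$. Put
$$V=X_*(T_H)\otimes\mathbb Q,\qquad \Gamma=N_H(T_H)/Z_H(T_H).$$
Then $\Gamma$ is the Weyl group of the reductive quotient of $H$. We identify subtori $S\subseteq T_H$ with subspaces of $V$. By conjugacy of maximal tori in centralizers, two subtori are $H$-conjugate if and only if they are $\Gamma$-conjugate, and $N_H(S)/Z_H(S)=\Gamma(S)$.

Write $G^S$ and $H^S$ for the centralizers of $S$, which are connected, and $W^S$ for the Weyl group of $G^S$. The fixed locus $\mathcal B^S$ has $|W|/|W^S|$ components. Each is a $G^S$-orbit isomorphic to $\mathcal B(G^S)$.

For an $H$-orbit $O$, the variety $O^S$ is smooth, with tangent space $\mathfrak h^S/\mathfrak h_x^S$ at $x$. So the $H^S$-orbits in $O^S$ are open, and hence finite in number. It follows that $H^S$ is spherical in $G^S$. Since $S$ acts trivially on $\mathcal B(G^S)$,
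$$e(S):=\dim H^S-\dim S-\dim\mathcal B(G^S)\ge0 .$$

Fix a nondegenerate invariant symmetric form on $\mathfrak g$ that is rational and positive definite on $X_*(T)\otimes\mathbb Q$. Put $\mathfrak p=\mathfrak h^\perp$. Then $\mathfrak p^S$ is the orthogonal of $\mathfrak h^S$ in $\mathfrak g^S$. Write $\mathfrak s^\perp$ for the orthogonal of $\mathfrak s=\operatorname{Lie}S$ in $\mathfrak t$.

Using the Chevalley map $\mathfrak g^S\to\mathfrak t/W^S$, form the reduced variety
$$X_S=\mathfrak p^S\times_{\mathfrak t/W^S}\mathfrak t .$$
It is finite over $\mathfrak p^S$, and its fibres are $W^S$-orbits. So its irreducible components are permuted transitively by $W^S$ and all surject onto $\mathfrak p^S$. Let $\delta(S)$ be their common degree over $\mathfrak p^S$.

**Lemma 3.1.** *Let $a(S)$ be the number of $H^S$-orbits on $\mathcal B(G^S)$ whose stabilizers have $S$ as a maximal torus. Then $a(S)>0$ if and only if $e(S)=0$. In that case:*

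1. *$\mathfrak p^S$ contains regular semisimple elements of $\mathfrak g^S$;*
2. *every component of $X_S$ projects onto a dense subset of $\mathfrak s^\perp$;*
3. *$a(S)=|W^S|/\delta(S)$.*

*Proof.* We may assume that $G=G^S$, so that $S$ is central. For an $H$-orbit $O\subseteq\mathcal B$ consider the vector bundle
$$Y_O=\{(\xi,\mathfrak b):\mathfrak b\in O,\ \xi\in\mathfrak p\cap\mathfrak b\}.$$
These bundles partition $\mathfrak p\times_{\mathfrak g}\tilde{\mathfrak g}$.

Let $\mathfrak b\in O$ have nilradical $\mathfrak u=\mathfrak b^\perp$, and let $S_O\supseteq S$ be a maximal torus of its stabilizer in $H$. We have
$$(\mathfrak p\cap\mathfrak b)^\perp\cap\mathfrak b=(\mathfrak h+\mathfrak u)\cap\mathfrak b=(\mathfrak h\cap\mathfrak b)+\mathfrak u .$$
So the images of $\mathfrak h\cap\mathfrak b$ and $\mathfrak p\cap\mathfrak b$ in $\mathfrak b/\mathfrak u\cong\mathfrak t$ are each other's annihilators. The first is the image of $\operatorname{Lie}S_O$. Also $\dim(\mathfrak p\cap\mathfrak u)=\operatorname{codim}O$. Therefore
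$$\dim Y_O=\dim\mathcal B+\dim\mathfrak t-\dim S_O=\dim\mathfrak p+e(S)-\dim(S_O/S).\tag{3.1}$$

The images of the $Y_O$ cover $\mathfrak p$. If $e(S)=0$, then (3.1) forces $S_O=S$ for some $O$.

Conversely, suppose that $S_O=S$. Then $Y_O$ projects onto $\mathfrak s^\perp$, which contains regular elements because $\mathfrak s$ is central. So the generic $\xi$ occurring in $Y_O$ is regular semisimple, and it lies in finitely many Borel subalgebras. Hence $\dim Y_O\le\dim\mathfrak p$ and $e(S)=0$. This also proves (1).

Over the regular semisimple locus of $\mathfrak p$, the varieties $\mathfrak p\times_{\mathfrak g}\tilde{\mathfrak g}$ and $X_S$ are the same étale $W$-cover. This cover has $|W|/\delta(S)$ components, all of dimension $\dim\mathfrak p$. Exactly one $Y_O$ is dense in each component. By (3.1), the orbits that arise in this way are exactly those with $S_O=S$. This proves (2) and (3). ∎

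For a hyperplane $\Pi\subset V$, let $\mathfrak g[\Pi]$ and $\mathfrak h[\Pi]$ be the sums of the $T_H$-weight spaces whose weights have kernel $\Pi$. Define
$$m(\Pi)=\tfrac12\dim\mathfrak g[\Pi]-\dim\mathfrak h[\Pi].$$

**Proposition 3.2.** *The triple $(V,\Gamma,m)$ is admissible, a subspace $S$ is tight if and only if $e(S)=0$, and*
$$\frac{b(G,H)}{|W|}=\sum_{[S]}\frac1{\delta(S)\,|\Gamma(S)|}.\tag{3.2}$$

*Proof.* The function $m$ is clearly $\Gamma$-invariant. Choose a Borel subgroup $B_H\supseteq T_H$ of $H$, and a Borel subgroup of $G$ containing $B_H$, with nilradical $\mathfrak u_1$. Then $\dim\mathfrak u_1[\Pi]=\frac12\dim\mathfrak g[\Pi]$ and $\mathfrak b_H[\Pi]\subseteq\mathfrak u_1[\Pi]$. So $m(\Pi)$ is an integer, and
$$m(\Pi)\ge-\dim(\mathfrak h/\mathfrak b_H)[\Pi].$$
The weights of $\mathfrak h/\mathfrak b_H$ are the negative roots of the reductive quotient of $H$, one for each mirror. This proves (A1).

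Clearly $a(T_H)>0$, so $e(T_H)=0$ by Lemma 3.1. Counting weight spaces gives
$$e(S)=e(S)-e(T_H)=\operatorname{codim}S-m(S).$$
This proves (A2) and the description of tightness.

To each orbit attach the conjugacy class of the maximal tori of its stabilizers. Let $\Omega_S\subseteq\mathcal B^S$ be the set of points whose stabilizer in $H$, or equivalently in $H^S$, has $S$ as a maximal torus. By conjugacy of maximal tori in stabilizers, the $H$-orbits attached to the class of $S$ correspond bijectively to the $N_H(S)$-orbits on $\Omega_S$. The number of $H^S$-orbits on $\Omega_S$ is $a(S)|W|/|W^S|$.

The group $N_H(S)/H^S$ acts freely on the set of components of $\mathcal B^S$. Indeed, suppose that $h\in N_H(S)$ preserves the component through $x$. Then $gh$ fixes $x$ for some $g\in G^S$. In the Borel subgroup $G_x$, the normalizer of a torus equals its centralizer. So $gh$, and hence $h$, centralizes $S$.

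The class of $S$ therefore contributes $a(S)|W|/(|W^S||\Gamma(S)|)$ orbits. Now apply Lemma 3.1. ∎

**Proposition 3.3.** *If $S'\subseteq S$ are tight, then $\delta(S')\ge2^{\dim S-\dim S'}\delta(S)$.*

*Proof.* By (2c) we may assume that $\dim S=\dim S'+1$. We show that $\delta(S)$ is a proper divisor of $\delta(S')$.

We have $X_S\subseteq X_{S'}$. Choose components $Z\subseteq X_S$ and $Y\subseteq X_{S'}$ with $Z\subseteq Y$. By Lemma 3.1(1), the stabilizer $A$ of $Y$ in $W^{S'}$ acts faithfully on $Y$ and has order $\delta(S')$. The normalization $\tilde Y$ satisfies $\tilde Y/A=\mathfrak p^{S'}$.

Choose an irreducible closed subvariety $\tilde Z\subseteq\tilde Y$ mapping onto $Z$. Let $A_1$ and $A_0$ be its setwise and pointwise stabilizers in $A$. The degree of $\tilde Z\to\mathfrak p^S$ is $|A_1/A_0|$, and it is a multiple of $\delta(S)$. So $\delta(S)$ divides $\delta(S')$.

Suppose that they are equal. Then $A_1=A$ and $A_0=1$. Let $\tau:\tilde Y\to\mathfrak t$ be the projection. By Lemma 3.1(2), the group $A$ preserves $\overline{\tau(\tilde Z)}=\mathfrak s^\perp$. It fixes $\mathfrak s'$, so it acts by signs on the line $\mathfrak s\cap\mathfrak s'^\perp=\mathbb C\lambda$. The function $u=(\lambda,\tau)$ is nonzero on $\tilde Y$ and vanishes on $\tilde Z$. Its square descends to a nonzero polynomial $Q$ on $\mathfrak p^{S'}$ that vanishes on $\mathfrak p^S$.

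The connected group $\mathbb C^\times\times S$ acts on $X_{S'}$ by $(c,s)(\xi,\tau)=(c\,\mathrm{Ad}(s)\xi,c\tau)$, and it preserves $Y$. Hence $Q$ is an $S$-invariant quadratic form. If $Q$ were the square of a linear form, that form would be $S$-invariant and zero on $\mathfrak p^S$, hence zero. So $Q$ is squarefree.

Since $A_0=1$, the map $\tilde Y\to\mathfrak p^{S'}$ is étale at a general point of $\tilde Z$. The divisor of $Q$ therefore pulls back to a reduced divisor near that point. But $Q$ pulls back to $u^2$, and $u$ vanishes there. This is a contradiction. ∎

## 4. Proof of Theorem C

We construct many linearly independent invariants from the tight subspaces, and compare their number with the number of monomials in the basic invariants.

### 4.1. Setup

Reduce all the data modulo a large odd prime $p>|\Gamma|$, and extend scalars to $k=\overline{\mathbb F}_p$. For large $p$, this preserves the linear dependences among the finitely many relevant forms $\beta_\Pi$, the groups $\Gamma(S)$, and the presentation
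$$\mathcal A:=k[V]^\Gamma=k[x_1,\dots,x_n],\qquad\deg x_i=d_i .$$
Condition (A2) holds for all $k$-subspaces, because it need only be checked on intersections of hyperplanes in the support of $m$. Lemma 2.1 holds over $k$ with the same proof.

Fix positive real numbers $v_1,\dots,v_n$ that are linearly independent over $\mathbb Q$. Let $v$ be the monomial valuation with $v(x_i)=v_i$. The *initial monomial* of a polynomial is its monomial of least value. For $I\subseteq\{1,\dots,n\}$ put
$$d_I=\prod_{i\in I}d_i,\qquad\Lambda_I=\bigoplus_{i\in I}\mathbb Zv_i .$$

In §§4.2–4.4 we fix a tight subspace $S$ of dimension $d$. Put $L=k(S)$ and $K=L^{\Gamma(S)}$. Let $C=\mathcal A/\mathfrak a$ be the image of $\mathcal A$ in $k[S]$. By Lemma 2.1,
$$M_S\subseteq C\subseteq k[S]^{\Gamma(S)},$$
and $M_S$ is a nonzero homogeneous ideal of the last ring. So $C$ has fraction field $K$, and its Hilbert series satisfies
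$$\lim_{q\to1}(1-q)^d\,\mathrm{Hilb}_C(q)=1/|\Gamma(S)|.\tag{4.1}$$
If $d=0$, the assertions below hold with the trivial valuation, $\gamma=0$ and $\phi=1$. We therefore assume $d>0$ in their proofs.

### 4.2. Valuations

Suppose that $|I|=d$ and that the $x_i$ with $i\in I$ are algebraically independent on $S$. Put $K_I=k(x_i:i\in I)\subseteq K$. By Bézout's theorem,
$$[L:K_I]\le d_I\le|\Gamma|<p .$$
Let $\mathcal V_I$ be the finite set of extensions $\nu$ of $v|_{K_I}$ to $K$ such that $\nu(x_j)\ge v_j$ for all $j$. These valuations take values in $\mathbb Q\Lambda_I$, so
$$\nu(x_j)>v_j\qquad(j\notin I).\tag{4.2}$$
For all other $I$ put $\mathcal V_I=\emptyset$. Let $\mathcal V=\bigsqcup_I\mathcal V_I$.

For $\nu\in\mathcal V_I$ put $r_\nu=[\nu(K^\times):\Lambda_I]$. The residue field of $K_I$ is $k$, so the residue degree is $1$. By Ostrowski's theorem the defect is a power of $p$, so it is also $1$. Thus $r_\nu$ equals the degree $[\hat K_\nu:\hat K_I]$ of the completions.

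The next lemma is a version of the tropical description of initial ideals in [DFS].

**Lemma 4.1.** $\displaystyle\sum_I\sum_{\nu\in\mathcal V_I}\frac{r_\nu}{d_I}\ge\frac1{|\Gamma(S)|}$.

*Proof.* Call a monomial *standard* if it is not the initial monomial of an element of $\mathfrak a$. Since $\mathfrak a$ is homogeneous, the standard monomials form a basis of $C$.

For $|I|=d$, let $E_I$ be the set of monomials in the $x_j$, $j\notin I$, whose product with every monomial in the $x_i$, $i\in I$, is standard. The set of standard monomials is a finite disjoint union of sets of the form
$$x^c\cdot\{\text{monomials in }x_i,\ i\in I\},\qquad |I|\le d .$$
A given $I$ of size $d$ occurs exactly $|E_I|$ times. So (4.1) gives
$$\sum_{|I|=d}|E_I|/d_I=1/|\Gamma(S)| .$$
It suffices to prove that $\sum_{\nu\in\mathcal V_I}r_\nu\ge|E_I|$ when $E_I\neq\emptyset$.

In that case $1\in E_I$, so the $x_i$, $i\in I$, are algebraically independent on $S$. Put $P=K_I[x_j:j\notin I]$. Then $P/\mathfrak aP=K$. Give $P$ the norm $\exp(-v)$, and give $K$ the quotient seminorm $\|\cdot\|$, which is submultiplicative.

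The $K_I$-span of $E_I$ maps isometrically into $K$. Indeed, after clearing denominators, a nonzero element of this span has a standard initial monomial. That monomial cannot cancel against the initial monomial of an element of $\mathfrak a$. Hence the separated completion $\hat K$ of $K$ has dimension at least $|E_I|$ over $\hat K_I$.

Since $K/K_I$ is separable, $K\otimes_{K_I}\hat K_I=\prod_\nu\hat K_\nu$, where $\nu$ runs over all extensions of $v|_{K_I}$. This algebra has dense, finite-dimensional image in $\hat K$, so it surjects onto $\hat K$. Thus $\hat K$ is a product of some of the fields $\hat K_\nu$.

For each such $\nu$, the projection $\hat K\to\hat K_\nu$ is bounded, being a linear map of finite-dimensional spaces. Applying the bound to powers of $\phi\in K$ gives $\exp(-\nu(\phi))\le\|\phi\|$. In particular $\nu(x_j)\ge v_j$ for all $j$, so $\nu\in\mathcal V_I$. Comparing dimensions finishes the proof. ∎

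### 4.3. Differential forms

We use the Cartier operator $\mathcal C:\Omega^d_{L/k}\to\Omega^d_{L/k}$; see [BK, §1.3]. It is additive and commutes with $k$-automorphisms of $L$. For any $p$-basis $t_1,\dots,t_d$ of $L$ it is given by
$$\mathcal C\Big(\sum_{0\le a_i<p}g_a^p\,t^a\operatorname{dlog}t\Big)=g_0\operatorname{dlog}t,\qquad\operatorname{dlog}t=\bigwedge_i\frac{dt_i}{t_i}.\tag{4.3}$$

Fix an extension of each $\nu\in\mathcal V_I$ to $L$, and denote it again by $\nu$. The group $\nu(L^\times)$ contains $\Lambda_I$ with index less than $p$. Choose $t_1,\dots,t_d\in L$ whose values form a basis of $\nu(L^\times)$.

The monomials $t^a$ with $0\le a_i<p$ have distinct values modulo $p\,\nu(L^\times)$. So $t$ is a $p$-basis, and
$$\nu\Big(\sum_a g_a^pt^a\Big)=\min_a\nu(g_a^pt^a).\tag{4.4}$$
For a top form $\eta$ put $\nu(\eta)=\nu(\eta/\operatorname{dlog}t)$. By (4.3) and (4.4),
$$\nu(\mathcal C\eta)\ge\nu(\eta)/p,\quad\text{with equality if }\nu(\eta)\in p\,\nu(L^\times).\tag{4.5}$$
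Formula (4.4) also gives $\nu(t_i\,\partial g/\partial t_i)\ge\nu(g)$. Hence $\nu(\operatorname{dlog}s)\ge0$ for all $s_1,\dots,s_d\in L^\times$.

Let $ds$ be a nonzero constant top form on $S$, and put $\omega=ds/R_S$.

**Lemma 4.2.** *We have $\nu(\omega)\ge0$ for all $\nu\in\mathcal V$. Moreover, $\mathcal C(M_S\omega)\subseteq M_S\omega$.*

*Proof.* The ring $k[S]$ is integral over $C$, so $\nu\ge0$ on it. For $c\ge0$ let
$$F_c=\{\ell\in S^*:\nu(\ell)>c\}.$$
Choose a basis $s_1,\dots,s_d$ of $S^*$ adapted to this filtration. By (2b),
$$\nu(R_S)=\int_0^\infty m_S(F_c^\perp)\,dc\le\int_0^\infty\dim F_c\,dc=\sum_i\nu(s_i).$$
The form $\omega$ is a constant multiple of $(s_1\cdots s_d/R_S)\operatorname{dlog}s$. So $\nu(\omega)\ge0$.

The group $\Gamma(S)$ acts on $\omega$ by a character with values $\pm1$, and $M_S\omega$ is the corresponding eigenspace in $k[S]\,ds$. By (4.3) in linear coordinates, $\mathcal C$ preserves $k[S]\,ds$. Being additive and equivariant, it preserves this eigenspace. ∎

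### 4.4. Elements with prescribed values

For $\nu\in\mathcal V_I$ put
$$P_\nu=\big(\nu(\omega)+\nu(K^\times)\big)\cap\sum_{i\in I}\mathbb Q_{>0}\,v_i .$$

**Lemma 4.3.** *For each $\nu\in\mathcal V$ and $\gamma\in P_\nu$ there is $\phi_{\nu,\gamma}\in M_S$ such that*
$$\nu(\phi_{\nu,\gamma}\,\omega)=\gamma,\qquad\nu'(\phi_{\nu,\gamma}\,\omega)>\gamma\quad\text{for all }\nu'\in\mathcal V\setminus\{\nu\}.$$

*Proof.* Let $\nu\in\mathcal V_I$ and write $\gamma=\sum_{i\in I}c_iv_i$. By weak approximation there is $\phi_0\in K$ with $\nu(\phi_0\omega)=\gamma$ and $\nu'(\phi_0\omega)>\gamma$ for all other $\nu'\in\mathcal V_I$.

The set $K_IM_S$ is a nonzero ideal of the field $K_IC=K$. So $g\phi_0\in M_S$ for some nonzero $g\in k[x_i:i\in I]$. Write $v(g)=\sum_{i\in I} a_iv_i$.

The denominators of the $c_i$ are prime to $p$. Choose a large power $Q=p^l$ that is congruent to $1$ modulo all of them. Then the numbers $b_i=(Q-1)c_i-a_i$ are large positive integers. Put
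$$\eta=x^bg\phi_0\,\omega\in M_S\omega .$$
We have $\nu(\eta)=Q\gamma$, and $\nu'(\eta)>Q\gamma$ for the other $\nu'\in\mathcal V_I$.

Now let $\nu'\in\mathcal V_{I'}$ with $I'\ne I$. The difference $\nu'(\eta)-Q\gamma$ equals
$$\sum_{i\in I}b_i\big(\nu'(x_i)-v_i\big)$$
plus a constant independent of $Q$. Every term is nonnegative. By (4.2), the terms with $i\notin I'$ tend to infinity with $Q$. So $\nu'(\eta)>Q\gamma$ for large $Q$.

Define $\phi_{\nu,\gamma}$ by $\phi_{\nu,\gamma}\omega=\mathcal C^l\eta$. Lemma 4.2 and (4.5) give the result. ∎

### 4.5. The count

Choose one tight subspace $S$ in each $\Gamma$-orbit. Extend each $\phi_{\nu,\gamma}$ to $\Phi_{S,\nu,\gamma}\in\mathcal A$ by Lemma 2.1. For $\lambda\ge0$ put $\mathcal A_{>\lambda}=\{\Phi\in\mathcal A:v(\Phi)>\lambda\}$.

We claim that the $\Phi_{S,\nu,\gamma}$ with $\gamma\le\lambda$ are linearly independent modulo $\mathcal A_{>\lambda}$. Suppose that a nontrivial combination $\Phi$ lies in $\mathcal A_{>\lambda}$. Choose $S$ of least dimension among the subspaces that occur. By Lemma 2.1(1), the terms belonging to the other subspaces vanish on $S$.

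Among the terms belonging to $S$, choose $(\nu,\gamma)$ with $\gamma$ least. Lemma 4.3 gives $\nu(\Phi|_S\,\omega)=\gamma$. By Lemma 4.2, $\nu(\Phi|_S)\le\gamma\le\lambda$. But $\nu(x_j)\ge v_j$ for all $j$, so $\nu(\Phi|_S)\ge v(\Phi)>\lambda$. This contradiction proves the claim.

Thus, for every $\lambda\ge 0$,
$$\#\{(S,\nu,\gamma):\gamma\le\lambda\}\le\#\Big\{b\in\mathbb Z_{\ge0}^n:\sum_i b_iv_i\le\lambda\Big\}.$$
Integrate against $\exp(-\lambda)\,d\lambda$, and put $y_i=1/(\exp(v_i)-1)$. We get
$$\sum_{[S]}\sum_\nu\sum_{\gamma\in P_\nu}\exp(-\gamma)\le\prod_i\frac1{1-\exp(-v_i)}=\prod_i(1+y_i).\tag{4.6}$$

For $\nu\in\mathcal V_I$, the set $\nu(\omega)+\nu(K^\times)$ consists of $r_\nu$ cosets of $\Lambda_I$. Each coset has a representative with all coordinates in $(0,1]$. Hence
$$\sum_{\gamma\in P_\nu}\exp(-\gamma)\ge r_\nu\prod_{i\in I}y_i .$$
Choose the $v_i$ so that $y_i\ge y/d_i$. By Lemma 4.1, the contribution of $S$ to the left side of (4.6) is then at least $y^{\dim S}/|\Gamma(S)|$. Rationally independent tuples $(v_i)$ are dense, so we may let $y_i\to y/d_i$. Theorem C follows. ∎

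## 5. Separating the invariant hyperplanes

Let $(V,\Gamma,m)$ be admissible over $\mathbb Q$. Write $V^*=(V^*)^\Gamma\oplus E$, where $E$ is spanned by the *roots*, meaning the forms that define mirrors. Put $\rho=\dim E$. Call $\beta_\Pi$ *positive* if $m(\Pi)>0$.

Let $D$ be the set of positive forms that are $\Gamma$-invariant. For $J\subseteq D$ put $S_J=\bigcap_{\chi\in J}\ker\chi$. No mirror contains $S_J$, so
$$|J|\le m(S_J)\le\operatorname{codim}S_J\le|J| .$$
Hence $D$ is linearly independent and each $S_J$ is tight. Moreover, the only positive forms vanishing on $S_D$ are those in $D$. By (2a), the tight subspaces containing $S_D$ are exactly the $S_J$.

For tight $S$ put $J(S)=\{\chi\in D:\chi|_S=0\}$. Define
$$g_J=\sum_{[S]:\,J(S)=J}\frac{2^{\dim S-\dim S_J}}{|\Gamma(S)|}.$$
Let $V_0\subseteq S_D$ be the common kernel of all roots and all positive forms. Put $N=\dim S_D/V_0$, and note that $N\ge\rho$.

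**Proposition 5.1.** *For every $J\subseteq D$ we have $g_J\le(3/2)^{2N/3}$.*

*Proof.* **Step 1.** *Let $S$ be tight and $\chi\in D\setminus J(S)$. Then $S'=S\cap\ker\chi$ is tight, and $J(S')=J(S)\cup\{\chi\}$.*

The group $\Gamma(S)$ fixes $\chi|_S$. So $S$ is the direct sum of $S'$ and a pointwise fixed line, and $\Gamma(S)$ acts faithfully on $S'$. Hence some nonzero $\psi\in\mathbb Q[S']$ transforms by the same sign character as $R_S$. Pull $\psi$ back to $S$ along the equivariant projection. Then $R_S\psi\in M_S$, and its order along $S'$ is $m_S(S')\le1$.

By Lemma 2.1(2), this order is at least $|J(S')\setminus J(S)|\ge1$. Both assertions follow.

**Step 2.** *Let $S_1$ be another tight subspace with $\chi|_{S_1}\neq0$ and $S_1\cap\ker\chi=S'$. Then $S_1$ is conjugate to $S$ under the pointwise stabilizer $\bar\Gamma$ of $S'$.*

By Steinberg's theorem, $\bar\Gamma$ is a reflection group. The hyperplanes containing $S'$ define an admissible arrangement for $\bar\Gamma$ on $V/S'$. In it, the origin and the lines $\bar S=S/S'$ and $\bar S_1=S_1/S'$ are tight. So $R_{\bar S}$ has degree one.

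The group $\bar\Gamma(\bar S)$ fixes $\chi$ and is therefore trivial. Thus $R_{\bar S}\in M_{\bar S}$. By Lemma 2.1(2) and (3), its extension is a nonzero multiple of $\chi$. Since $\chi$ does not vanish on $\bar S_1$, Lemma 2.1(1) shows that $\bar S_1$ is conjugate to $\bar S$.

**Step 3.** *We have $g_J\le g_D$.*

Let $\chi\in D\setminus J$. By Steps 1 and 2, the map $S\mapsto S'=S\cap\ker\chi$ injects the classes counted by $g_J$ into those counted by $g_{J\cup\{\chi\}}$. It preserves the exponent of $2$.

If $w\in\Gamma$ stabilizes $S'$, Step 2 gives $u\in\bar\Gamma$ with $uwS=S$. So the restriction map $\Gamma(S)\to\Gamma(S')$ is onto. Hence $g_J\le g_{J\cup\{\chi\}}$, and we iterate.

**Step 4.** *With $z=N-\rho$, we have $g_D\le(3/2)^z$.*

The space $S_D$ contains the $\Gamma$-stable complement of $V^\Gamma$, and $V_0\subseteq V^\Gamma$. So $\Gamma$ acts on $S_D/V_0$ as a reflection group, and distinct mirrors remain distinct. Exactly $z$ of its $N$ degrees on this space equal $1$.

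By (2a) and (2b), the function $m_{S_D}$ defines an admissible arrangement on $S_D/V_0$. Its tight subspaces are the $S/V_0$ with $S\subseteq S_D$ tight, and $\Gamma(S/V_0)=\Gamma(S)$. Theorem C with $y=2$ gives
$$g_D\le2^{-N}\,3^z\,2^{\rho}=(3/2)^z .$$

**Step 5.** *We have $z\le2\rho$.*

By the definition of $N$, there are $z$ positive forms that are linearly independent modulo $E+\langle D\rangle$. None of them is invariant, so each is moved by one of the $\rho$ simple reflections of $\Gamma$.

Suppose that $z>2\rho$. Then three of these forms, say $\beta_1,\beta_2,\beta_3$, are moved by the same reflection $s$, with root $\alpha$. The space $F=\langle\alpha,\beta_1,\beta_2,\beta_3\rangle$ has dimension $4$. It contains the six pairwise nonproportional forms $\beta_i$ and $s\beta_i$, each defining a hyperplane with $m>0$. Since $F\cap E=\mathbb Q\alpha$, only one mirror contains $F^\perp$. So $m(F^\perp)\ge6-1>4$, contradicting (A2).

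Thus $z\le2N/3$. Steps 3 and 4 now give the proposition. ∎

## 6. Adding a node to a Dynkin diagram

**Lemma 6.1.** *For every node $\alpha$ of a Dynkin diagram $\Delta$,*
$$f(\Delta)\ge\frac{460}{351}\,f(\Delta\setminus\alpha)>(3/2)^{2/3}f(\Delta\setminus\alpha).$$

*Proof.* The second inequality holds because
$$4\cdot460^3=389{,}344{,}000>389{,}191{,}959=9\cdot351^3 .$$

Put $x=2/3$. For $\beta\notin I$ we have $|W_{I\cup\{\beta\}}|\ge2|W_I|$. So deleting a node from any diagram multiplies $f$ by at least $x$.

For a connected subdiagram $C$, let $\bar C$ be $C$ together with its neighbours. Sorting the subsets $I\ni\alpha$ by the connected component of $\alpha$ gives
$$\frac{f(\Delta)}{f(\Delta\setminus\alpha)}-1=\sum_{C\ni\alpha}\frac{f(\Delta\setminus\bar C)}{|W_C|\,f(\Delta\setminus\alpha)}\ge\sum_{C\ni\alpha}\frac{x^{|\bar C|-1}}{|W_C|}.\tag{6.1}$$
We must show that the left side is at least $109/351$.

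We keep only terms with $|C|\le3$. The types $A_1,A_2,B_2,A_3$ have Weyl groups of orders $2,6,8,24$, and the types $B_3,C_3$ have Weyl groups of order $48$. The following table covers every position of $\alpha$ in its connected component.

| Position of $\alpha$ | Lower bound for the last sum in (6.1) | Value |
|---|---|---|
| at most one neighbour | $\frac x2$ | $\frac13$ |
| two neighbours, simple bonds, neither neighbour a branch node | $\frac{x^2}2+\frac{2x^3}6$ | $\frac{26}{81}$ |
| two neighbours, one a branch node | $\frac{x^2}2+\frac{x^3+x^4}6+\frac{3x^5}{24}$ | $\frac{26}{81}$ |
| two neighbours, one double bond | $\frac{x^2}2+\frac{x^3}6+\frac{x^3}8+\frac{x^4}{48}$ | $\frac{76}{243}$ |
| branch node of $D_4$ | $x^3\left(\frac12+\frac36+\frac3{24}\right)$ | $\frac13$ |
| branch node of $D_n$, $n\ge5$ | $x^3\left(\frac12+\frac{2+x}6+\frac{1+2x+x^2}{24}\right)$ | $\frac{229}{729}$ |
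| branch node of $E_6,E_7,E_8$ | $x^3\left(\frac12+\frac{1+2x}6+\frac{3x+2x^2}{24}\right)$ | $\frac{218}{729}$ |

All values except the last exceed $109/351$.

In the last case, fix a component of type $A_2$ in $\Delta\setminus\alpha$. Each $\bar C$ removes one or both of its nodes. Since $f(A_1)=3/2$ and $f(A_2)=13/6$, these removals multiply $f$ by exactly
$$\frac9{13}=\frac{27}{26}\,x\qquad\text{or}\qquad\frac6{13}=\frac{27}{26}\,x^2 .$$
So every term of the estimate in (6.1) improves by the factor $27/26$. The resulting bound is $\frac{27}{26}\cdot\frac{218}{729}=\frac{109}{351}$. ∎

## 7. Proofs of Theorems A and B

The group $H^\circ$ is spherical and has at least as many orbits as $H$. So we assume that $H$ is connected, and use the arrangement of §3.

**Proof of Theorem B.** Proposition 3.3, applied to $S\subseteq V$, gives $\delta(S)\ge2^{n-\dim S}$. By (3.2) and Theorem C,
$$\frac{b(G,H)}{|W|}\le2^{-n}\sum_{[S]}\frac{2^{\dim S}}{|\Gamma(S)|}\le\prod_{i=1}^n\Big(\frac12+\frac1{d_i}\Big).$$
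If $H$ has no nontrivial character, its reductive quotient is semisimple. Then every $d_i\ge2$, and the product is at most $1$. ∎

**Proof of Theorem A.** We use the notation of §5. A tight $S$ with $J(S)=J$ lies in $S_J$. So Proposition 3.3 gives
$$\delta(S)\ge2^{\dim S_J-\dim S}\,\delta(S_J).$$
By (3.2) and Proposition 5.1,
$$\frac{b(G,H)}{|W|}\le\sum_{J\subseteq D}\frac{g_J}{\delta(S_J)}\le\Big(\frac32\Big)^{2N/3}\sum_{J\subseteq D}\frac1{\delta(S_J)}.\tag{7.1}$$

Let $G_1=G^{S_D}$ and $H_1=H^{S_D}$. The group $G_1$ is a Levi subgroup of $G$. Let $W_1$ be its Weyl group, and identify its Dynkin diagram with a subdiagram $\Delta_1\subseteq\Delta$. The group $H_1$ is connected and spherical in $G_1$. It is solvable, because no root of the reductive quotient of $H$ vanishes on $S_D$.

Apply (3.2) to the pair $(G_1,H_1)$. The torus $S_D$ is central in $G_1$, so every subtorus attached to an orbit contains it. For $S\supseteq S_D$ we have $G_1^S=G^S$ and $H_1^S=H^S$, so $e(S)$ and $\delta(S)$ are the same for both pairs. Hence the tight subspaces for $(G_1,H_1)$ are exactly the $S_J$. The Weyl group of $H_1$ is trivial. The theorem of Gandini–Pezzini now gives
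$$\sum_{J\subseteq D}\frac1{\delta(S_J)}=\frac{b(G_1,H_1)}{|W_1|}\le f(\Delta_1).\tag{7.2}$$

Every root of $\Gamma$ and every positive form is proportional to the restriction of a root of $G$. The roots of $G_1$ vanish on $S_D$. So the restrictions to $S_D$ of the roots of $G$ span a space of dimension at most $|\Delta|-|\Delta_1|$. Hence
$$N\le|\Delta|-|\Delta_1| .$$

Apply Lemma 6.1 once for each node of $\Delta\setminus\Delta_1$. Together with (7.1) and (7.2), this gives
$$\frac{b(G,H)}{|W|}\le\Big(\frac32\Big)^{2N/3}f(\Delta_1)\le\Big(\frac{460}{351}\Big)^{|\Delta|-|\Delta_1|}f(\Delta_1)\le f(\Delta).$$
If $H$ is not solvable, then $N\ge\rho\ge1$, and the middle inequality is strict. ∎

**Remark.** The irreducible components of $T^*(G/H)\times_{\mathfrak g^*}T^*\mathcal B$ are indexed by the $H$-orbits on $\mathcal B$. So Theorem A also gives the sharp upper bound for the number of these components, and for the dimension of the Weyl group representation that [KS] attach to $G/H$.
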